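# A short proof of the rationality theorem for the configuration space integral of knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poirier bounded the denominators of the configuration space integral of a knot whose Gauss integral is an integer. His proof glues labelled configuration spaces to one another and to auxiliary spaces that absorb the anomaly. We give a proof without labelled gluings or auxiliary spaces. It combines the classical variation formula with two elementary facts, on polarisation and on divided powers. It also gives a sharper bound that Poirier announced: a diagram with $e$ edges needs only the denominator $2^e\,e!$.

## 1 Introduction

### 1.1 The algebra $\mathcal A$ of diagrams

A *diagram* $\Gamma$ is a finite graph without loops whose vertex set $V=U\sqcup T$ consists of univalent vertices (*legs*) and trivalent vertices. The set $U$ is cyclically ordered and meets every connected component. We write $E$ for the set of edges, $u_\Gamma=\#U$ and $e_\Gamma=\#E$. The *degree* of $\Gamma$ is $n=\#V/2$, so that
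$$e_\Gamma=3n-u_\Gamma=n+\#T.$$
Isomorphisms are bijections of half-edges that preserve this structure, and $|\Gamma|$ is the number of automorphisms. An *orientation* of $\Gamma$ is a cyclic order of the half-edges at each trivalent vertex. Isomorphisms need not preserve it.

The real vector space $\mathcal A_n$ is spanned by the classes $[\Gamma]$ of oriented diagrams of degree $n$, subject to the usual relations.

- **AS.** Reversing the orientation at one vertex changes the sign.
- **IHX.** Let $\Gamma_{ab|cd}$ have an edge with halves $h,h'$ and with ends oriented as $(h,a,b)$ and $(h',c,d)$. Then $[\Gamma_{ab|cd}]+[\Gamma_{bc|ad}]+[\Gamma_{ca|bd}]=0$. A term with a loop counts as zero.
- **STU.** Let $\Gamma_{ab}$ have two consecutive legs, carrying the half-edges $a$ and then $b$ of two different edges. Let $\Gamma_Y$ have instead one leg, joined by an edge with halves $h,h'$ to a vertex $(h',b,a)$. Then $[\Gamma_Y]=[\Gamma_{ab}]-[\Gamma_{ba}]$.

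The connected sum of two diagrams inserts all the legs of one into a gap between consecutive legs of the other. Its class does not depend on where the two cyclic orders are cut, and it makes $\mathcal A=\prod_n\mathcal A_n$ a commutative algebra [BN]. The one-chord diagram $\theta$ gives a basis of $\mathcal A_1$.

### 1.2 Statement of the main theorem

Let $K:S^1\to\mathbb R^3$ be a smooth knot. The *configuration space* $C_\Gamma(K)$ consists of the injections $x:V\to\mathbb R^3$ that place the legs on $K$ in their cyclic order. Its dimension is $2e_\Gamma$. Orient the edges, and let $\phi_f:C_\Gamma(K)\to S^2$ be the direction of the edge $f$.

We attach a coordinate to each half-edge. The half-edge at a leg gets the parameter of that leg on $S^1$. The three half-edges at a trivalent vertex get its three coordinates, in their cyclic order. Listing the coordinates edge by edge, tail before head, orients $C_\Gamma(K)$. With $\omega_0$ the rotation-invariant form of mass one on $S^2$, put
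$$I_K(\Gamma)=\int_{C_\Gamma(K)}\bigwedge_{f\in E}\phi_f^*\omega_0,\qquad Z(K)=\sum_\Gamma\frac{I_K(\Gamma)}{|\Gamma|}\,[\Gamma].\tag{1.1}$$
The sum runs over isomorphism classes, and the empty diagram contributes $1$. The degree $n$ part of $Z$ is written $Z_n$. In particular $Z_1(K)=\frac12I_K(\theta)[\theta]$, where $I_K(\theta)$ is the Gauss integral.

**Notation 1.2.** For $k\in\mathbb Z$, form the quotient $\mathcal A_n^k$ of $\mathcal A_n$ by all diagrams with $u_\Gamma<k$ whose components are chords or have at least three legs. Write $Z_n^k$ for the image of $Z_n$ in it.

**Theorem 1.3** (Poirier [P1]). *Assume $I_K(\theta)\in\mathbb Z$. For all $n\ge1$ and $k\in\mathbb Z$, the element $Z_n^k(K)$ is an integral combination of the elements*
$$\frac{(u_\Gamma-k)!}{(3n-k)!\;2^{3n-u_\Gamma}}\,[\Gamma],$$
*where $u_\Gamma\ge k$ and every component of $\Gamma$ that is not simply connected has at least four legs.*

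It turns out to be easier to prove a stronger statement, in which $k$ does not appear.

**Definition 1.4.** As in [P2], a diagram is *principal* if every $A\subseteq T$ with $\#A\ge2$ is joined to $V-A$ by at least four edges. Let $\Lambda_n\subset\mathcal A_n$ be the group generated by the elements
$$\frac{[\Gamma]}{2^{e_\Gamma}\,e_\Gamma!},\qquad \Gamma\text{ principal of degree }n,$$
and let $\Lambda=\prod_n\Lambda_n$.

**Theorem 1.5.** *If $I_K(\theta)\in\mathbb Z$, then $Z(K)\in\Lambda$.*

*Proof that Theorem 1.5 implies Theorem 1.3.* Let $\Gamma$ be principal. A component containing a cycle has at least two trivalent vertices. Taking for $A$ all its trivalent vertices shows that it has at least four legs. Any other component is a tree, so it is a chord or has at least three legs. Hence $[\Gamma]=0$ in $\mathcal A_n^k$ if $u_\Gamma<k$. If $u_\Gamma\ge k$, then
$$\frac{1}{2^{e_\Gamma}e_\Gamma!}=\binom{3n-k}{e_\Gamma}\,\frac{(u_\Gamma-k)!}{(3n-k)!\;2^{3n-u_\Gamma}}.\qquad\square$$

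The integrals (1.1) converge by the work of Bott and Taubes [BT]. Altschuler and Freidel [AF] and D. Thurston [T] found how they vary under isotopy. Thurston also obtained rationality, by concentrating the form on $S^2$ and counting configurations.

The proof of Theorem 1.3 in [P1] writes $Z_n^k$ as the degree of a map defined on a weighted union of labelled configuration spaces. To close up this union, it adds spaces of "generalised diagrams" and glues their faces too. Odd and even values of $I_K(\theta)$ require different constructions. The published version [P2] also proceeds by gluing. Theorem 1.5 is announced without proof in [P2, §1.3], and we know of no published proof of it.

Our proof has three steps.

1. For suitable representatives of a knot, $Z$ does not depend on the form chosen on $S^2$. This idea is close to Lescop's use of *straight* links [L2, L3], and our representatives are almost horizontal in the sense of [L1].
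2. Polarising this independence produces the denominators $2^ee!$. This replaces the labelled gluings.
3. The group $\Lambda$ is a ring stable under $\exp$ and $\log$. This gives all integer values of $I_K(\theta)$ at once, and replaces the auxiliary spaces.

The contribution of this note lies in steps 2 and 3. The analysis of faces in Sections 4 and 5 is classical [BT, Ko, AF, T], and we include it in full. Apart from the algebra structure above and standard differential topology, the only result we import is the Bott–Taubes compactification, stated in Section 3.

## 2 Outline of the proof of Theorem 1.5

### 2.1 Propagators and balanced knots

**Definition 2.1.** Let $\iota$ be the antipodal map of $S^2$. A *propagator* is a smooth 2-form $\omega$ on $S^2$ with $\int\omega=1$ and $\iota^*\omega=-\omega$. It need not be positive. Replacing $\omega_0$ by $\omega$ in (1.1) defines $I_K(\Gamma,\omega)$ and $Z(K,\omega)$.

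A knot with unit tangent map $\tau:S^1\to S^2$ is *balanced* if $\int_{S^1}\tau^*\xi=0$ for every 1-form $\xi$ on $S^2$.

The product $I_K(\Gamma,\omega)[\Gamma]$ depends on no choice of orientation. Reversing an edge changes both the orientation of $C_\Gamma(K)$ and the sign of the integrand. Reversing a vertex changes both that orientation and the sign of $[\Gamma]$.

We shall deduce Theorem 1.5 from three propositions. The first two are proved in Section 5 and the third in Section 6.

**Proposition 2.2.**

1. *There is $\alpha\in\mathcal A$, without constant term, such that $\log Z(K)-I_K(\theta)\,\alpha$ is an isotopy invariant.*
2. *If $K$ is balanced, then $Z(K,\omega)=Z(K)$ for every propagator $\omega$.*

**Proposition 2.3.** *Every knot is isotopic to a balanced knot. There is a balanced unknot $O$ with $I_O(\theta)=\pm1$.*

**Proposition 2.4.** *If $Z(K,\omega)=Z(K)$ for every propagator $\omega$, then $Z(K)\in\Lambda$.*

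### 2.2 The ring $\Lambda$

**Lemma 2.5.** *The group $\Lambda$ is a subring of $\mathcal A$. If $x\in\Lambda$ has no constant term, then $\exp x$ and $\log(1+x)$ belong to $\Lambda$.*

*Proof.* A connected sum of principal diagrams is principal. Indeed, a set $A$ as in Definition 1.4 either has two vertices in one summand, or consists of one vertex in each and has six outgoing edges. So the product of two generators with $e$ and $e'$ edges is $\binom{e+e'}{e}$ times a generator, and $\Lambda$ is a ring.

If $g$ is a generator with $e\ge1$ edges, then $g^j/j!$ is a generator multiplied by
$$\frac{(je)!}{j!\,(e!)^j}.$$
This is an integer, since it counts the partitions of a set of size $je$ into $j$ blocks of size $e$. By the binomial formula, the elements $x$ such that $x^j/j!\in\Lambda$ for all $j$ form an additive group. Working degree by degree, we see that this group contains every $x\in\Lambda$ without constant term. Finally,
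$$\exp x=\sum_{j\ge0}\frac{x^j}{j!},\qquad \log(1+x)=\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\frac{x^j}{j!}.\qquad\square$$

### 2.3 Deduction of the theorem

By Propositions 2.2(2) and 2.4, we have $Z(K')\in\Lambda$ for every balanced knot $K'$. Since $\Lambda_1=\mathbb Z\,[\theta]/2$, it follows that $I_{K'}(\theta)$ is an integer.

Next we show that $\alpha\in\Lambda$. The map $x\mapsto-x$ takes $C_\Gamma(O)$ to $C_\Gamma(-O)$. It multiplies the orientation by $(-1)^{\#T}$ and the integrand by $(-1)^{e_\Gamma}$, so $Z_n(-O)=(-1)^nZ_n(O)$. The same relation then holds for the homogeneous parts of $\log Z$. The unknots $O$ and $-O$ are isotopic, so Proposition 2.2(1) gives
$$\log Z(O)-\log Z(-O)=\pm2\alpha.$$
Thus $\pm\alpha$ is the odd-degree part of $\log Z(O)$. It lies in $\Lambda$, by Lemma 2.5 and because $\Lambda$ is graded.

Now let $I_K(\theta)\in\mathbb Z$, and choose a balanced knot $K'$ isotopic to $K$. Then
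$$Z(K)=Z(K')\,\exp\big((I_K(\theta)-I_{K'}(\theta))\,\alpha\big),$$
which lies in $\Lambda$ by Lemma 2.5. $\square$

## 3 Compactification

A *dilation* will mean a homothety of positive ratio. Let $\gamma$ be a nonempty diagram whose legs are linearly ordered, and let $q\in S^2$. Consider the injections $y$ of its vertices into $\mathbb R^3$ that place the legs in order on the oriented line $\mathbb Rq$. Their quotient by dilations and by translations along this line is a manifold $W_q(\gamma)$ of dimension $2e_\gamma-2$.

The following is the construction of Bott and Taubes [BT, Appendix], based on [AS]. Detailed accounts are in [V, §§3–4] and [L3, Chapter 8].

**Theorem 3.1.** *Let $(K_s)_{s\in[0,1]}$ be a smooth isotopy, with unit tangent maps $\tau_s$. The spaces $C_\Gamma(K_s)$ are the interiors of compact manifolds with corners $\overline C_\Gamma(K_s)$. These form a smooth bundle over $[0,1]$, to which the maps $\phi_f$ extend smoothly. The spaces $W_q(\gamma)$ compactify in the same way, as a bundle over $S^2$.*

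*The open faces of codimension one of $\overline C_\Gamma(K_s)$ are of three types.*

- **(a)** *A nonempty set $A\subseteq T$ goes to infinity. A point of the face is a configuration of $V-A$, together with an injection $y:A\to\mathbb R^3-\{0\}$ modulo dilations. The directions of the edges meeting $A$ are read from $y$, with all other vertices placed at $0$.*
- **(b)** *A set $A\subseteq T$ with $\#A\ge2$ collapses. A point of the face is a configuration of $V/A$, together with an injection $y:A\to\mathbb R^3$ modulo translations and dilations.*
- **(c)** *A set $A$ with $\#A\ge2$ collapses, where $A\cap U$ is a nonempty interval of the cyclic order. If $A\supseteq U$, there is one face for each way of cutting that order into a linear one. A point of the face is a configuration of $V/A$, with $A$ placed at some $K_s(p)$, together with an injection $y:A\to\mathbb R^3$. This injection places the legs in order on $\mathbb R\tau_s(p)$, and is taken modulo dilations and translations along that line.*

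*In cases (b) and (c), the directions of the edges inside $A$ are read from $y$, and the others from the configuration of $V/A$. For a normalised $y$, the nearby configurations are $x_v=x_A+ry_v+O(r^2)$ for $v\in A$, where $r$ is an inward normal coordinate.*

In Sections 4 and 5 we vary the knot and the propagator together. Fix an isotopy $(K_s)$ and a closed 2-form $\omega$ on $[0,1]\times S^2$. Assume that $\omega$ changes sign under $\mathrm{id}\times\iota$ and restricts to a propagator $\omega^s$ on each sphere $\{s\}\times S^2$. Put
$$Z(s)=Z(K_s,\omega^s),\qquad \Omega_\Gamma=\bigwedge_{f\in E}(s,\phi_f)^*\omega .$$

Orient a face $F$ by the form $\mu_F$ such that $dr\wedge\mu_F$ orients $C_\Gamma$, where $r$ is an inward normal coordinate. Fix $\sigma\in[0,1]$. Let $J(F)$ be the integral of $\Omega_\Gamma$ over the family of faces $F$ for $0\le s\le\sigma$, oriented by $ds\wedge\mu_F$. This family has dimension $2e_\Gamma$, so $\Omega_\Gamma$ is a top-degree form on it. Since $\Omega_\Gamma$ is closed, Stokes' theorem gives
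$$Z(0)-Z(\sigma)=\sum_\Gamma\frac1{|\Gamma|}\sum_FJ(F)\,[\Gamma].\tag{3.2}$$
By the orbit–stabiliser formula, the right side is also the sum of $J(F)[\Gamma]/|\mathrm{Aut}(\Gamma,F)|$ over the isomorphism classes of pairs $(\Gamma,F)$.

## 4 The faces that do not contribute

**Definition 4.1.** A face of type (b) or (c) is *anomalous* if no edge joins $A$ to $V-A$. It is *ordinary* if $A$ consists of one of the following:

- two trivalent vertices joined by exactly one edge;
- a leg and a trivalent vertex joined by an edge;
- two legs not joined by an edge.

### 4.1 Vanishing faces

**Lemma 4.2.** *If $F$ is neither anomalous nor ordinary, then $J(F)=0$.*

*Proof.* Suppose first that $F$ is of type (a). Since every component has a leg, some number $j\ge1$ of edges join $A$ to $V-A$. The factors of $\Omega_\Gamma$ given by the edges meeting $A$ have total degree $3\#A+j$. They are pulled back from the space of pairs $(s,y)$, which has dimension $3\#A$. So their product is zero.

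Suppose next that $F$ is of type (b) or (c) with $\#A=2$. Then $A$ contains a trivalent vertex, and its vertices are joined by no edge or by a double edge. In the first case $y$ ranges over a 2-sphere on which no $\phi_f$ depends. In the second case $\Omega_\Gamma=0$, because $\omega\wedge\omega=0$ on $[0,1]\times S^2$.

Suppose finally that $\#A\ge3$. Choose $v\in A$ on an edge leaving $A$. We can normalise $y$ using only $A-\{v\}$, which has at least two points. Then $y_v$ is a free coordinate, on the line if $v$ is a leg and in $\mathbb R^3$ otherwise.

If $v$ has no edge inside $A$, move $y_v$ in any allowed direction. If it has exactly one, then $v$ is trivalent, and we slide $y_v$ along that edge. In both cases we obtain a nonzero tangent vector killed by $ds$ and by every $d\phi_f$. So the top-degree form $\Omega_\Gamma$ vanishes.

If $v$ has two edges inside $A$, orient them as $v_1\to v\to v_2$ and apply Kontsevich's involution
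$$y_v\longmapsto y_{v_1}+y_{v_2}-y_v .$$
It is defined off a null set and reverses orientation. It exchanges the directions of the two edges and fixes all the others, so it preserves $\Omega_\Gamma$. Hence $J(F)=-J(F)$. $\square$

### 4.2 Ordinary faces

**Lemma 4.3.** *The ordinary faces contribute zero to (3.2).*

*Proof.* Contract $A$, together with the edge inside it if there is one. The result is a loopless graph $G$ with one special vertex. This vertex is either four-valent, or bivalent and on the knot.

Conversely, each such $G$ has three resolutions $(\Gamma,F)$, namely the terms of an IHX or STU relation. An isomorphism of pairs $(\Gamma,F)$ is the same as an isomorphism of the graphs $G$ that respects the resolutions. So the contribution is
$$\sum_G\frac1{|\mathrm{Aut}\,G|}\sum_{\text{three resolutions}}J(F)\,[\Gamma].$$

Fix $G$, and orient its edges and its trivalent vertices. Each of the three faces is the configuration space of $G$, or its product with the sphere of directions $q$ of the contracted edge. Integrating $\omega$ over this sphere gives $1$. So the three numbers $J(F)$ agree up to sign, and it remains to compare orientations.

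List the halves $h,h'$ of the contracted edge first, if there is one. List the half-edges at the special vertex next, in alphabetical order. Let $\mu$ be the wedge product of the remaining coordinates. This reordering of the half-edges of $G$ costs the same sign in all three resolutions, and we absorb that sign in $\mu$. The equalities below hold up to positive factors.

*IHX.* The list $h,h',a,b,c,d$ is an even permutation of $h,a,b,h',c,d$. Let $v,w$ be the ends of the contracted edge of $\Gamma_{ab|cd}$, and write $x_w=x_v+rq$. The orientation is
$$d^3x_v\wedge d^3x_w\wedge\mu=d^3x_v\wedge dr\wedge\omega_0(q)\wedge\mu .$$
Cyclic permutations of $a,b,c$ are even, so the other two resolutions give the same expression. The inner sum is therefore a multiple of $[\Gamma_{ab|cd}]+[\Gamma_{bc|ad}]+[\Gamma_{ca|bd}]=0$.

*STU.* For $\Gamma_{ab}$ and $\Gamma_{ba}$, put the first leg at the parameter $p$ and the second at $p+r$. For $\Gamma_Y$, put the leg at $p$ and the trivalent vertex at $x=K_s(p)+rq$. The orientations are
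$$\begin{aligned}
\Gamma_{ab}:&\quad dp_a\wedge dp_b\wedge\mu=-\,dr\wedge dp\wedge\mu,\\
\Gamma_{ba}:&\quad dp_a\wedge dp_b\wedge\mu=dr\wedge dp\wedge\mu,\\
\Gamma_Y:&\quad dp\wedge dx^1\wedge dx^3\wedge dx^2\wedge\mu=dr\wedge dp\wedge\omega_0(q)\wedge\mu .
\end{aligned}$$
The inner sum is therefore a multiple of $[\Gamma_Y]-[\Gamma_{ab}]+[\Gamma_{ba}]=0$. $\square$

## 5 Anomaly

### 5.1 The variation formula

Let $\gamma$ be a nonempty diagram with linearly ordered legs, not necessarily connected. Closing its order gives a class $[\gamma]\in\mathcal A$.

The rule of Section 1.2 orients the space of configurations of $\gamma$ along $\mathbb Rq$. Orient the quotient $W_q(\gamma)$ by $\mu_\gamma$ so that this orientation is $dr\wedge dp\wedge\mu_\gamma$, where $r$ and $p$ parametrise dilations and translations. Rotations of $\mathbb R^3$ preserve these orientations.

Integrating $\Omega_\gamma$ along the fibres $W_q(\gamma)$ gives a 2-form $\beta_\gamma$ on $[0,1]\times S^2$. Put
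$$\beta=-\sum_\gamma\frac{[\gamma]}{|\gamma|}\,\beta_\gamma ,$$
where $|\gamma|$ counts the automorphisms that preserve the linear order. This $\mathcal A$-valued form depends on $\omega$ but not on the knot.

**Lemma 5.1.** *With $\hat\tau(s,p)=(s,\tau_s(p))$, we have*
$$\log Z(1)-\log Z(0)=\int_{[0,1]\times S^1}\hat\tau^*\beta .$$

*Proof.* By Section 4, only the anomalous faces remain in (3.2). A pair $(\Gamma,F)$ with $F$ anomalous is the same thing as the following data:

- a diagram $\Gamma'$, the part on $V-A$;
- a diagram $\gamma$ as above, the part on $A$;
- a gap between consecutive legs of $\Gamma'$, where the empty diagram has one gap.

Whatever the gap, $[\Gamma]=[\Gamma'][\gamma]$.

Up to a null set, a point of $F$ consists of a configuration of $\Gamma'$, a parameter $p$ in the gap, and a point $y\in W_{\tau_s(p)}(\gamma)$. Since $C_{\Gamma'}$ has even dimension, $F$ is oriented by the product of the orientation of $C_{\Gamma'}$ with $dp\wedge\mu_\gamma$. When we sum over the gaps, $p$ runs over the whole circle.

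We have $\Omega_\Gamma=\Omega_{\Gamma'}\wedge\Omega_\gamma$. The second factor has top degree in the variables $(s,p,y)$, so it contains $ds$. The first factor is thus integrated at fixed $s$, and gives $I_{K_s}(\Gamma',\omega^s)$. Define $\lambda(s)\in\mathcal A$ by
$$\int_0^\sigma\lambda(s)\,ds=\int_{[0,\sigma]\times S^1}\hat\tau^*\beta\qquad\text{for all }\sigma.$$
Summing over $\Gamma'$ and $\gamma$ with the weights $1/(|\Gamma'|\,|\gamma|)$ turns (3.2) into
$$Z(\sigma)-Z(0)=\int_0^\sigma Z(s)\,\lambda(s)\,ds .$$
Since $\mathcal A$ is commutative, this says that $\frac{d}{ds}\log Z(s)=\lambda(s)$. $\square$

### 5.2 Proof of Proposition 2.2

(1) Take $\omega=\omega_0$, independent of $s$. Then $\beta$ is pulled back from a rotation-invariant form on $S^2$, so $\beta=\beta'\omega_0$ for some $\beta'\in\mathcal A$. If $\gamma$ is a single chord, then $W_q(\gamma)$ is a point and the chord has direction $q$. So the degree one part of $\beta'$ is $\varepsilon[\theta]$, with $\varepsilon=\pm1$.

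By Lemma 5.1,
$$\log Z(K_1)-\log Z(K_0)=\kappa\,\beta',\qquad\text{where }\kappa=\int\hat\tau^*\omega_0 .$$
In degree one this reads $I_{K_1}(\theta)-I_{K_0}(\theta)=2\varepsilon\kappa$. So $\alpha=\varepsilon\beta'/2$ has the required property.

(2) Let $\omega'$ be a propagator. It has the same mass as $\omega_0$, so $\omega'-\omega_0=d\eta$ for some 1-form $\eta$. After antisymmetrising, we may assume $\iota^*\eta=-\eta$. Apply Lemma 5.1 to the constant isotopy and to $\omega=\omega_0+d(s\eta)$. The right side is $\int_{S^1}\tau^*\xi$, where the 1-form $\xi$ is obtained by integrating $\beta$ over $[0,1]$. It vanishes because $K$ is balanced. $\square$

### 5.3 Proof of Proposition 2.3

Take a regular plane projection of the knot, with its crossing information. Adding curls, we may assume that the plane curve has rotation number zero. We may also assume that it is straight near the double points. Rebuild the knot by lifting each overpass in a small vertical bump over a straight segment, and leave the rest in the plane.

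Let $\vartheta$ and $\psi$ be the longitude and latitude of the tangent $\tau$. Since the rotation number is zero, $\vartheta$ is a real-valued function on $S^1$. Outside the bumps $\psi=0$, and on each bump $\vartheta$ is constant.

Write a 1-form as $\xi=\xi_1(\vartheta,\psi)\,d\vartheta+\xi_2(\vartheta,\psi)\,d\psi$. The first term integrates along $\tau$ to $\oint\xi_1(\vartheta,0)\,d\vartheta=0$. The second integrates to zero on each bump, because $\vartheta$ is constant there and $\psi$ starts and ends at $0$. So the knot is balanced.

Let $O$ be the unknot obtained in this way from a plane curve shaped like the digit 8. Its tangent is never vertical, so the north pole is not in the image of $\partial\overline C_\theta(O)$ under the chord direction $\phi$. The pole has exactly one preimage, given by the crossing. This preimage is a regular point, because the crossing is transverse. Hence $\int\phi^*\nu=\pm1$ for a form $\nu$ of mass one supported close to the pole.

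Exchanging the two legs shows that $-\iota^*\nu$ gives the same integral. Proposition 2.2(2) in degree one now yields
$$I_O(\theta)=I_O\big(\theta,\tfrac12(\nu-\iota^*\nu)\big)=\pm1.\qquad\square$$

## 6 Degrees and polarisation

Fix a knot $K$ and a degree $n\ge1$. Let $M_e\subset\mathcal A_n$ be the group generated by the principal diagrams with $e$ edges, so that
$$\Lambda_n=\sum_e\frac1{2^ee!}\,M_e .$$
For propagators $\omega_1,\dots,\omega_m$, consider the polynomial
$$P(t_1,\dots,t_m)=\sum_{\deg\Gamma=n}\frac{[\Gamma]}{|\Gamma|}\int_{C_\Gamma(K)}\bigwedge_{f\in E}\phi_f^*(t_1\omega_1+\dots+t_m\omega_m).\tag{6.1}$$
It has coefficients in $\mathcal A_n$ and degree at most $3n$. Its square-free coefficients use a different form on each edge, and we first show that they count configurations. We then recover $Z_n(K)$ from these coefficients alone.

### 6.1 The square-free coefficients

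**Lemma 6.2.** *For every $m$, the propagators can be chosen so that each square-free monomial of degree $e$ in $P$ has its coefficient in $2^{-e}M_e$.*

*Proof.* Diagrams that are not principal contribute nothing to (6.1), by a dimension count from [P1, P2]. Let $A\subseteq T$ have $\#A\ge2$ and only $j\le3$ outgoing edges. The forms on the edges inside $A$ have total degree $3\#A-j$. They are pulled back from the configurations of $A$ modulo translations and dilations, a space of dimension $3\#A-4$. So their product vanishes.

A *labelling* $\ell$ of $\Gamma$ is an orientation of its edges together with an injection $i:E\to\{1,\dots,m\}$. It gives a map
$$\Phi=(\phi_f)_{f\in E}:\overline C_\Gamma(K)\to(S^2)^E$$
between manifolds of equal dimension. The image of the boundary is compact and has measure zero.

There are finitely many labelled diagrams of degree $n$. So we can choose $(q_1,\dots,q_m)\in(S^2)^m$, and small open discs $D_i$ around the $q_i$, such that $\prod_fD_{i(f)}$ misses $\Phi(\partial\overline C_\Gamma(K))$ for all of them. Take a form $\nu_i$ of mass one with compact support in $D_i$, and set
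$$\omega_i=\tfrac12(\nu_i-\iota^*\nu_i).$$
Over the connected open set $\prod_fD_{i(f)}$, the restriction of $\Phi$ to $C_\Gamma(K)$ is proper. Its degree is the integer
$$d(\Gamma,\ell)=\int_{C_\Gamma(K)}\bigwedge_f\phi_f^*\nu_{i(f)} .$$

Replacing $\nu_i$ by $-\iota^*\nu_i$ on an edge has the same effect on this integral as reversing that edge. So for $\#S=e$, the coefficient of $\prod_{i\in S}t_i$ in $P$ is
$$2^{-e}\sum_\Gamma\frac1{|\Gamma|}\sum_\ell d(\Gamma,\ell)\,[\Gamma].$$
Here $\Gamma$ is principal with $e$ edges, and $\ell$ runs over its labellings with image $S$. The automorphisms of $\Gamma$ act freely on these labellings and preserve $d(\Gamma,\ell)[\Gamma]$. The factor $1/|\Gamma|$ therefore cancels. $\square$

### 6.2 A lemma on polynomials

**Lemma 6.3.** *Let $m=1+2+\dots+N$. Let $P(t_1,\dots,t_m)$ be a polynomial of degree at most $N$ with coefficients in a real vector space. Suppose that $P$ takes the constant value $z$ on the hyperplane $t_1+\dots+t_m=1$. Then*
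$$z=\sum_{e=0}^N\frac{z_e}{e!},$$
*where $z_e$ is an integral combination of the coefficients of the square-free monomials of degree $e$ in $P$.*

*Proof.* Let $D=\sum_i\partial/\partial t_i$. We first construct integral combinations $R_e$ of square-free monomials of degree $e$, for $0\le e\le N$, such that
$$R_0=1,\qquad DR_e=e\,R_{e-1}.$$

Split the variables into blocks of sizes $1,2,\dots,N$. Suppose that $R_0,\dots,R_{e-1}$ have been built from the first $e-1$ blocks. Let $S_j$ be the $j$-th elementary symmetric polynomial of the $e$-th block, and put
$$R_e=\sum_{j=1}^e(-1)^{j-1}S_j\,R_{e-j}.$$
Its monomials are square-free, because $S_j$ and $R_{e-j}$ use different variables. Set $X_j=(e-j)S_jR_{e-j-1}$ for $0\le j<e$, and $X_e=0$. Since $DS_j=(e-j+1)S_{j-1}$, the derivative telescopes:
$$DR_e=\sum_{j=1}^e(-1)^{j-1}(X_{j-1}+X_j)=X_0=e\,R_{e-1}.$$

Write $R(\partial)$ for the differential operator obtained from $R$ by substituting $\partial/\partial t_i$ for $t_i$. Define a linear map on polynomials by
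$$L(Q)=\sum_{e=0}^N\frac1{e!}\,\big(R_e(\partial)Q\big)(0).$$
Let $\Sigma=t_1+\dots+t_m$. By the Leibniz rule,
$$\big(R(\partial)(\Sigma Q)\big)(0)=\big((DR)(\partial)Q\big)(0).$$
Hence $L(\Sigma Q)=L(Q)$ whenever $\deg Q<N$.

By hypothesis $P=z+(\Sigma-1)Q$ for some $Q$ with $\deg Q<N$. So $L(P)=L(z)=z$, and we can take $z_e=(R_e(\partial)P)(0)$. $\square$

### 6.3 Proof of Proposition 2.4

Take $N=3n$ and $m$ as in Lemma 6.3, and choose $\omega_1,\dots,\omega_m$ by Lemma 6.2. If $\sum t_i=1$, then $\sum t_i\omega_i$ is a propagator, so $P(t)=Z_n(K)$ by hypothesis. The two lemmas give
$$Z_n(K)\in\sum_e\frac1{2^e\,e!}\,M_e=\Lambda_n .\qquad\square$$

This completes the proof of Theorem 1.5, and hence of Theorem 1.3.
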